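\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\swapnumbers
\theoremstyle{definition}
\newtheorem{ttt}{}[section]
\newtheorem{nota}[ttt]{Notation}
\newtheorem{ex}[ttt]{Example}
\newtheorem{rems}[ttt]{Remarks}
\theoremstyle{plain}
\newtheorem{lem}[ttt]{Lemma}
\newtheorem{prop}[ttt]{Proposition}
\newtheorem{theo}[ttt]{Theorem}

\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\Ab}{\mathbf{A}}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\calO}{\mathscr{O}}
\newcommand{\calHC}{\mathscr{HC}}
\newcommand{\frakp}{\mathfrak{p}}
\newcommand{\frakq}{\mathfrak{q}}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Cle}{C}

\title{The Zariski density of cubic surfaces violating\\
the Hasse principle has an elementary proof}
\author{Claude}
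\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Elsenhans and Jahnel states that the cubic surfaces over a given
number field that fail the Hasse principle are Zariski dense in moduli. We give
a short, elementary proof. It rests on a family of counterexamples whose
coefficients are subject to nothing but two fixed congruences.
\end{abstract}

\section{Introduction}

\begin{ttt}
In 1962, Sir Peter Swinnerton-Dyer~\cite{SD} found a cubic surface over $\bbQ$
having points over every completion, but no rational point. His equation sets a
product of three linear forms in two variables equal to the norm form of a
cyclic cubic field. Families of this kind are due to L.\,J.~Mordell~\cite{Mo},
J.~Jahnel~\cite{J}, and Y.~Hirakawa~\cite{Hi}. Diagonal counterexamples go back
to J.\,W.\,S.~Cassels and M.\,J.\,T.~Guy~\cite{CG}.
\end{ttt}

\begin{ttt}
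\label{moduli}
Geometrically, all these surfaces are special. Let $K$ be a number field and
$U_\reg \subset \Pb^{19}_K$ the space of non-singular cubic surfaces. Clebsch's
invariants identify the coarse moduli scheme with a dense open subset of
$\Pb(1,2,3,4,5)_K$ \cite[Section~9.4.5]{Do} and thus define a dominant morphism
$$\Cle\colon U_\reg \longrightarrow \Pb(1,2,3,4,5)_K \, .$$
The examples above are mapped into a subset of dimension two.

A.-S.~Elsenhans and J.~Jahnel~\cite{EJ} showed that, nevertheless, \emph{for
every number field $K$, the counterexamples to the Hasse principle have Zariski
dense image under~$\Cle$}. Their proof is the only one known to us. It uses
Weil's point count on rational surfaces at the inert primes, a computer-verified
identity on a nodal cubic curve at the ramified primes, and global class field
theory. Moreover, the coefficients have to meet conditions at infinitely many
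primes. They are constructed by means of ray class fields and the Chebotarev
density theorem.
\end{ttt}

\begin{ttt}
The purpose of this article is to prove the same theorem, for every $K$, without
any of these tools (Theorem~\ref{dense}). We work with the surfaces
$$T_0(\alpha T_0 + pA)(\beta T_0 + pB) = N(T_1,T_2,T_3) \, ,$$
where $N$ is the norm form of the cubic field of prime conductor~$p$, the
constants $\alpha$ and $\beta$ are chosen once and for all, and the linear forms
$A$ and $B$ run through entire residue classes. Zariski density in the parameter
space is therefore evident. Beyond the basic theory of number fields and their
completions, the arithmetic input consists of the decomposition of primes in
$\bbQ(\zeta_p)$, Hensel's lemma, and the Chevalley--Warning theorem.
\end{ttt}

\begin{rems}[Earlier work]
i) For $K=\bbQ$ and $A$, $B$ multiples of one and the same variable, such
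surfaces occur in \cite[Example~3.1]{J} and in the cubic case of
\cite[Theorem~1.1]{Hi}. Our valuation arguments are adapted from
\cite[2.1 and~2.2]{J}. The classical device of drawing a line through a singular
point is used in \cite[2.4]{J}, too. To obtain the global contradiction from a
prime factorization is Swinnerton-Dyer's original method, cf.\
\cite[Section~2]{Hi}.

ii) The idea of reaching the whole moduli scheme through equations of
Cayley--Salmon type is taken from~\cite{EJ}. For del Pezzo surfaces of degree
four, J.~Jahnel and D.~Schindler~\cite{JS} prove an analogous theorem. Like us,
they use a reduction to a union of planes, and obtain density in the space of
all equations as well.

iii) What we add is the observation that, in the old examples, $A$ and $B$ may
involve all three variables, and that this already fills out the moduli scheme.
Lemma~\ref{smooth} supplies the local points in this generality. A general base
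field is dealt with by taking the norm down to~$\bbQ$.
\end{rems}

\section{A family with six parameters}

\begin{nota}
\label{field}
Let $K$ be a number field. Fix a prime number $p \equiv 1 \pmod 3$ that is
unramified in~$K$, for instance a prime divisor of $n^2+n+1$ for
$n = 3\,|\mathrm{disc}\,K|$. Let $F$ be the cubic subfield of $\bbQ(\zeta_p)$.
The prime $p$ is totally ramified in~$F$. A prime number $r \neq p$ splits
completely in $F$ if it is a cube modulo~$p$, and is inert otherwise, cf.\
\cite[Chapter~I, \S10]{Ne}.

Choose a $\bbZ$-basis $\omega_1 = 1, \omega_2, \omega_3$ of $\calO_F$ and put
$$N(T_1,T_2,T_3) := \Nm_{F/\bbQ}(\omega_1T_1 + \omega_2T_2 + \omega_3T_3)
  \in \bbZ[T_1,T_2,T_3] \, .$$
Over any commutative ring $R$, this is the norm form of the $R$-algebra
$\calO_F \otimes_\bbZ R$.

For a prime ideal $\frakq$ of $K$, we write $\nu_\frakq$ for the valuation of
$K_\frakq$ with value group~$\bbZ$. A vector over $K_\frakq$ is called
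\emph{primitive} if its entries are integral and one of them is a unit.
\end{nota}

\begin{ttt}
\label{alpha}
Fix $\alpha \in \calO_K$ such that
\begin{equation}
\label{noncube}
(\Nm_{K/\bbQ}(\alpha) \bmod p) \text{ is a non-cube in } \bbF_p^* \, .
\end{equation}
This is possible because $\calO_K/p\calO_K$ is a product of finite fields, so
that its norm map to $\bbF_p$ is surjective. As $\alpha$ is invertible
modulo~$p$, the Chinese remainder theorem yields some $\beta \in \calO_K$ with
$$\alpha\beta \equiv 1 \pmod p \qquad\text{and}\qquad
  \beta \equiv 1 \pmod \alpha \, .$$
In particular, no prime ideal divides both $\alpha$ and~$\beta$.
\end{ttt}

\begin{ttt}
\label{family}
Let $A, B \in \calO_K[T_1,T_2,T_3]$ be any linear forms satisfying
\begin{equation}
\label{congr}
A \equiv T_1 \pmod \alpha \qquad\text{and}\qquad B \equiv T_1 \pmod \beta \, .
\end{equation}
Put $l := \alpha T_0 + pA$ and $m := \beta T_0 + pB$. From now on,
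$S \subset \Pb^3_K$ is the cubic surface
\begin{equation}
\label{surf}
T_0\,l\,m = N(T_1,T_2,T_3) \, .
\end{equation}

To exclude a $K$-rational point, we will look at the value $u$ of $l/T_0$ at
that point. The primes not dividing $p$ force $\Nm_{K/\bbQ}(u)$ to be a cube
modulo~$p$. Those dividing $p$ force $u \equiv \alpha \pmod p$.
By~(\ref{noncube}), one cannot have both.
\end{ttt}

\begin{rems}
i) If $A$ and $B$ are linearly independent then $T_0$, $l$, $m$ may serve as
three of the coordinates, and $S$ takes the form
$T_0T_1T_2 = \Nm_{KF/K}(aT_0+bT_1+cT_2+dT_3)$ of~\cite{EJ}. But then $p$ enters
the denominators of the coefficients. The analysis in \cite[Appendix~A]{EJ},
which leads to the nodal cubic, assumes them integral and so does not apply.

ii) In Manin's terms~\cite[Chapter~VI]{Ma}, the obstruction comes from the
cyclic algebra associated with $KF/K$ and $l/T_0$, as it does in \cite{J}
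and~\cite{EJ}. We will make no use of this interpretation.
\end{rems}

\section{Unramified primes}

\begin{prop}[Primes not dividing $p$]
\label{unram}
Let $\frakq \nmid p$ be a prime ideal of $K$, let $k := \calO_K/\frakq$, and
$q := \#k$.

\noindent
{\rm a)} The surface $S$ has a $K_\frakq$-rational point.

\noindent
{\rm b)} Suppose that $q$ is a non-cube modulo~$p$. Then, for every
$t = (t_0:t_1:t_2:t_3) \in S(K_\frakq)$ with $t_0\,l(t)\,m(t) \neq 0$, the
valuation $\nu_\frakq(l(t)/t_0)$ is divisible by~$3$.
\end{prop}

\begin{proof}
Write $q = r^f$, for $r$ a prime number. By~\ref{field}, $\calO_F/r\calO_F$ is
$\bbF_r \times \bbF_r \times \bbF_r$ or $\bbF_{r^3}$, according to whether $r$
is a cube modulo $p$ or not. Further, $\bbF_{r^3} \otimes k$ is
$k \times k \times k$ for $3 \mid f$ and a field for $3 \nmid f$. Hence
$$\calO_F \otimes_\bbZ k \cong
\begin{cases}
k \times k \times k & \text{if $q$ is a cube modulo $p$,} \\
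\bbF_{q^3} & \text{otherwise.}
\end{cases}$$

\noindent
a) By Hensel's lemma, we only need a non-singular $k$-rational point on the
reduction of~(\ref{surf}).

If $q$ is a cube modulo $p$ then $N$ reduces to a product $n_1n_2n_3$ of
independent linear forms over~$k$. The point given by $T_0 = n_1 = 0$ and
$n_2 = n_3 = 1$ is non-singular.

Otherwise, Lemma~\ref{smooth} below applies, provided that $l$ and $m$ are
non-zero modulo~$\frakq$. For $l$, this is clear when $\frakq \nmid \alpha$. When
$\frakq \mid \alpha$, we have $l \equiv pT_1 \pmod \frakq$ by~(\ref{congr}). The
same argument works for~$m$.
\smallskip

\noindent
b) Take $(t_0,\ldots,t_3)$ primitive. As $N(t_1,t_2,t_3) \neq 0$, the number
$e := \min_{i=1,2,3} \nu_\frakq(t_i)$ is finite. Modulo~$\frakq$, $N$ is the
norm form of a field extension, so its values at primitive vectors are units.
Therefore,
$$\nu_\frakq(t_0) + \nu_\frakq(l(t)) + \nu_\frakq(m(t))
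  = \nu_\frakq(N(t_1,t_2,t_3)) = 3e \, .$$
If $e = 0$ then all three summands vanish. If $e > 0$ then $t_0$ is a unit,
$l(t) \equiv \alpha t_0$, and $m(t) \equiv \beta t_0 \pmod \frakq$. Since
$\frakq$ does not divide both $\alpha$ and $\beta$, one of $l(t)$ and $m(t)$ is
a unit. Thus $\nu_\frakq(l(t)/t_0)$ is $0$ or~$3e$.
\end{proof}

\begin{lem}
\label{smooth}
Let $k$ be a finite field, $N \in k[T_1,T_2,T_3]$ a norm form of its extension
field of degree three, and $l, m \in k[T_0,\ldots,T_3]$ non-zero linear forms.
Then the surface $T_0\,l\,m = N$ has a non-singular $k$-rational point.
\end{lem}

\begin{proof}
By the Chevalley--Warning theorem \cite[Chapter~I, \S2.2]{Se}, a form over $k$
in more variables than its degree has a non-trivial zero. So the surface has a
$k$-rational point. As $N$ has only the trivial zero in~$k^3$, this point is off
the plane $T_0 = 0$. It thus corresponds to a zero $c \in k^3$ of
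$$g(X) := N(X) - l(1,X)\,m(1,X) \, , \qquad X = (X_1,X_2,X_3) \, .$$
We may assume that this zero is singular. Then $g(c+X) = Q(X) + N(X)$, for a
quadratic form~$Q$. We claim that $Q \neq 0$.
\smallskip

\noindent
\emph{First case.} $c = 0$. Then $Q = -l(1,X)\,m(1,X) \neq 0$.
\smallskip

\noindent
\emph{Second case.} $c \neq 0$. Over $\overline{k}$, write $N = n_1n_2n_3$ with
independent linear forms~$n_i$, and put $c_i := n_i(c)$. Then
$c_1c_2c_3 = N(c) \neq 0$ and
$$Q = \big[ n_1(c_2n_3 + c_3n_2) + c_1n_2n_3 \big] - l(0,X)\,m(0,X) \, .$$
The form in brackets is irreducible, being of degree one in $n_1$ with coprime
coefficients. It is therefore different from $l(0,X)\,m(0,X)$, and the claim is
proved.
\smallskip

A quadratic form is determined by its values at the standard basis vectors and
their pairwise sums. Hence there is some $v \in k^3$ with $Q(v) \neq 0$. We have
$N(v) \neq 0$, too, so that
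$$g(c+sv) = s^2\big(Q(v) + sN(v)\big)$$
has the simple root $s = -Q(v)/N(v)$. The corresponding point is non-singular.
\end{proof}

\section{Ramified primes--Reduction to three planes}

\begin{prop}[Primes dividing $p$]
\label{ram}
Let $\frakp \mid p$ be a prime ideal of~$K$.

\noindent
{\rm a)} The surface $S$ has a $K_\frakp$-rational point.

\noindent
{\rm b)} For every $t = (t_0:t_1:t_2:t_3) \in S(K_\frakp)$, one has
$t_0 \neq 0$. The quotients $l(t)/t_0$ and $m(t)/t_0$ are $\frakp$-adic units,
congruent modulo $\frakp$ to $\alpha$ and $\beta$, respectively.
\end{prop}

\begin{proof}
a) Since $p$ is totally ramified in $F$, the form $N$ is congruent modulo $p$ to
the cube of a linear form $T_1 + w_2T_2 + w_3T_3$. As
$\alpha\beta \equiv 1 \pmod p$, equation~(\ref{surf}) reduces to
$T_0^3 = (T_1 + w_2T_2 + w_3T_3)^3$. The point $(1:1:0:0)$ is non-singular
because $p \neq 3$, and it lifts by Hensel's lemma.
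\smallskip

\noindent
b) The ring $\calO_F \otimes_\bbZ \bbZ_p$ is generated over $\bbZ_p$ by a root
of a cubic Eisenstein polynomial. As $\nu_\frakp(p) = 1$, this polynomial is
still Eisenstein over~$K_\frakp$. Hence
$R := \calO_F \otimes_\bbZ \calO_{K_\frakp}$ is the valuation ring of a totally
ramified cubic extension of~$K_\frakp$. In particular, an element of $R$ whose
norm is divisible by $p^3$ lies in~$pR$.

Take $(t_0,\ldots,t_3)$ primitive and suppose that $t_0$ is not a unit. Then $p$
divides each of $t_0$, $l(t)$, and $m(t)$, whence $p^3 \mid N(t_1,t_2,t_3)$.
Thus $\omega_1t_1 + \omega_2t_2 + \omega_3t_3 \in pR$. This means that $p$
divides $t_1$, $t_2$, and $t_3$ as well, contrary to primitivity.

So $t_0$ is a unit. The assertion now follows from $l(t) \equiv \alpha t_0$ and
$m(t) \equiv \beta t_0 \pmod p$.
\end{proof}

\section{The main result}

\begin{theo}
\label{counter}
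Let $K$ be a number field and $p$, $N$, $\alpha$, $\beta$ be as in
{\rm \ref{field}} and~{\rm \ref{alpha}}. Then, for all linear forms
$A, B \in \calO_K[T_1,T_2,T_3]$ satisfying~{\rm (\ref{congr})}, the surface $S$
given by {\rm (\ref{surf})} has points over every completion of~$K$, but no
$K$-rational point.
\end{theo}

\begin{proof}
\emph{First step.} Local points.

\noindent
The finite primes are covered by Propositions \ref{unram}.a) and~\ref{ram}.a).
There are points at the archimedean primes, since the equation has odd degree.
\smallskip

\noindent
\emph{Second step.} There is no global point.

\noindent
Assume $t \in S(K)$. By Proposition~\ref{ram}.b), we have
$t_0\,l(t)\,m(t) \neq 0$, and $u := l(t)/t_0 \in K^*$ is a unit congruent to
$\alpha$ at every prime above~$p$. As $p$ is unramified in~$K$, this shows
$u \equiv \alpha \pmod p$ in $\calO_K \otimes_\bbZ \bbZ_{(p)}$. Consequently,
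$$\Nm_{K/\bbQ}(\alpha) \,\equiv\, \Nm_{K/\bbQ}(u)
 \,=\, \pm \prod_{\frakq \nmid p} (\#\calO_K/\frakq)^{\nu_\frakq(u)}
 \pmod p \, .$$
In every factor on the right, the base is a cube modulo $p$ or, by
Proposition~\ref{unram}.b), the exponent is divisible by~$3$. The sign is a
cube, too. This contradicts~(\ref{noncube}).
\end{proof}

\begin{ex}
For $K = \bbQ$, one may take $p = 7$, $\alpha = 2$, and $\beta = -3$. Here,
$\calO_F = \bbZ[\theta]$ for $\theta := \zeta_7 + \zeta_7^{-1}$. The choice
$A = T_1 + 2T_2$, $B = T_1 + 3T_3$ yields the counterexample
$$T_0(2T_0 + 7T_1 + 14T_2)(-3T_0 + 7T_1 + 21T_3)
  = \Nm_{F/\bbQ}(T_1 + \theta T_2 + \theta^2 T_3) \, .$$
\end{ex}

\begin{theo}
\label{dense}
For a number field $K$, denote by $\calHC_K \subset U_\reg(K)$ the set of the
non-singular cubic surfaces over $K$ that violate the Hasse principle. Then
$\calHC_K$ is Zariski dense in $\Pb^{19}_K$, and $\Cle(\calHC_K)$ is Zariski
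dense in $\Pb(1,2,3,4,5)_K$.
\end{theo}

\begin{proof}
Identify the pairs $(A,B)$ of linear forms in $T_1,T_2,T_3$ with the points of
$\Ab^6$ and the cubic forms in $T_0,\ldots,T_3$ with those of~$\Ab^{20}$. By
Lemma~\ref{dom} below, the $K$-morphism
\begin{align*}
\Phi\colon \GL_4 \times \Ab^6 &\longrightarrow \Ab^{20} \, , \\
(M,A,B) &\longmapsto
 \big( T_0(\alpha T_0 + pA)(\beta T_0 + pB) - N \big) \circ M \, ,
\end{align*}
is dominant. Let $\Sigma$ be the set of all $(M,A,B)$ such that $M \in \GL_4(K)$
and $A$, $B$ are as in~\ref{family}. Condition~(\ref{congr}) lets the six
coefficients of $A$ and $B$ run independently through infinite sets. As
$\GL_4(K)$ is Zariski dense in $\GL_4$, the set $\Sigma$ is Zariski dense in
$\GL_4 \times \Ab^6$.

Hence $\Phi(\Sigma)$ is dense in $\Ab^{20}$, and so is its intersection with the
open set of the non-singular forms. By Theorem~\ref{counter}, every form in this
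intersection defines an element of~$\calHC_K$. This proves the first assertion.
The second follows, since $\Cle$ is dominant.
\end{proof}

\begin{lem}
\label{dom}
The morphism $\Phi$ is dominant.
\end{lem}

\begin{proof}
We may work over $\overline{K}$. Let $V$ be the space of the linear forms in
$T_0,\ldots,T_3$.
\smallskip

\noindent
\emph{First step.} The morphism
$$\Psi\colon V^6 \longrightarrow \Ab^{20}, \qquad
 (x_0,x_1,x_2,y_1,y_2,y_3) \longmapsto x_0x_1x_2 - y_1y_2y_3 \, ,$$
is dominant.

\noindent
This is due to Cayley and Salmon, cf.\ \cite[Corollary~9.3.4]{Do}, and may be
checked as follows. The image of the differential of $\Psi$ is the degree three
part of the ideal generated by the $x_ix_j$ and $y_iy_j$, for $i \neq j$. At the
point $(T_0, T_1, T_0+T_1, T_2, T_3, T_2+T_3)$, this ideal is
$(T_0,T_1)^2 + (T_2,T_3)^2$, which contains every cubic monomial. So the
differential is surjective there.
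\smallskip

\noindent
\emph{Second step.} Comparison of $\Psi$ with $\Phi$.

\noindent
Let $W \subset V^6$ be the dense open subset where $(x_i,y_1,y_2,y_3)$ is a
basis of $V$, for each $i = 0,1,2$. It suffices to show that $\Psi(W)$ lies in
the image of~$\Phi$.

At a point of $W$, we may write $x_1 = c_1(x_0 + y')$ and
$x_2 = c_2(x_0 + y'')$, with $c_1c_2 \neq 0$ and
$y', y'' \in \langle y_1,y_2,y_3 \rangle$. Choose $\gamma \in \overline{K}$ such
that $\alpha\beta\gamma^3 = c_1c_2$ and put $x := \gamma x_0$. Then
$$x_0x_1x_2 - y_1y_2y_3
 = x\,(\alpha x + \alpha\gamma y')(\beta x + \beta\gamma y'') - y_1y_2y_3 \, .$$
On the other hand, $N = n_1n_2n_3$ for independent linear forms $n_j$ in
$T_1,T_2,T_3$. The invertible substitution $x \mapsto T_0$, $y_j \mapsto n_j$
turns the right hand side into $T_0(\alpha T_0 + pA)(\beta T_0 + pB) - N$, where
$A$ and $B$ are the images of $\alpha\gamma y'/p$ and $\beta\gamma y''/p$. These
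are linear forms in $T_1,T_2,T_3$, as required.
\end{proof}

\end{document}
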